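\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{exm}[dfn]{Example}
\newtheorem{rmk}[dfn]{Remark}
\newtheorem{pbm}[dfn]{Problem}

\theoremstyle{plain}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}

\def \O{\mathcal{O}}
\def \P{\mathcal{P}}
\def \p{\mathfrak{p}}
\def \q{\mathfrak{q}}
\def \PP{\mathfrak{P}}
\def \a{\mathfrak{a}}
\def \R{\mathbb{R}}
\def \T{\mathbb{T}}
\def \Q{\mathbb{Q}}
\def \C{\mathbb{C}}
\def \Z{\mathbb{Z}}
\def \F{\mathbb{F}}
\def \Ub{\overline{U}}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}

\title[Number fields from primitive ideals]{Reconstruction of Number Fields from Primitive Ideals of Bost-Connes systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

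\begin{document}

\begin{abstract}
Kubota and Takeishi proved by $K$-theory that the Bost-Connes $C^*$-algebra $A_K$ determines the number field $K$.
We show that the primitive ideals already do so, and we find the exact list of exceptions.
If $K$ is neither $\Q$ nor imaginary quadratic, then $K$ is determined by the set of primitive ideals of $A_K$ ordered by inclusion,
and every homeomorphism $\Prim A_K\to\Prim A_L$ gives rise to a canonical field isomorphism $K\to L$.
The primitive ideal spaces of the excluded fields are all homeomorphic.
Together with the time evolution, the primitive ideal space is a complete invariant for all number fields.
\end{abstract}

\maketitle

\section{Introduction}
Bost and Connes \cite{BC} constructed a $C^*$-dynamical system which encodes the class field theory of $\Q$.
Through the work of Ha-Paugam \cite{HP}, Laca-Larsen-Neshveyev \cite{LLN} and Yalkinoglu \cite{Y},
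there is now such a system $(A_K,\sigma_{t,K})$ for every number field $K$.
Its primitive ideal space was described by Laca and Raeburn \cite{LR} for $K=\Q$ and by Takeishi \cite{T1} in general.
Takeishi drew two consequences from the maximal primitive ideals.
The algebra $A_K$ determines the narrow class number, and the flow on the space of maximal primitive ideals determines
the group $P_K^1$ of totally positive principal ideals together with its norm map.
This leads to the following problem.

\begin{pbm} \label{pbm}
Which number fields $K$ are determined by $\Prim A_K$, with or without the flow?
\end{pbm}

Later work on the classification combined primitive ideals with $K$-theory.
Takeishi \cite{T2} used the second maximal primitive ideals in this way to study the zeta function.
The strongest known result is due to Kubota and Takeishi \cite{KT}: $A_K\cong A_L$ implies $K\cong L$.
They rebuild the underlying semigroup action from the ordered $K$-groups of subquotients of $A_K$ and the boundary maps between them,
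and then apply the reconstruction theorems of \cite{CdSLMS, CLMS}.
In that argument the primitive ideal space serves to label the subquotients, and the arithmetic is read from the $K$-groups.

We solve Problem~\ref{pbm} completely.
Theorem~\ref{order} states that $\Prim A_K$ and $\Prim A_L$ are homeomorphic if and only if
either $K\cong L$, or each of $K$ and $L$ is $\Q$ or imaginary quadratic.
The same holds if we forget the topology and keep only the inclusion relation between primitive ideals,
and even if we keep only the top three levels of this ordered set.
So, outside the exceptional family, the hypothesis of the theorem of Kubota and Takeishi can be weakened from an isomorphism of
$C^*$-algebras to an isomorphism of ideal lattices.
For instance, $A_K\otimes\O_2$ still determines $K$, although all its subquotients have zero $K$-theory (Corollary~\ref{O2}).

The topology gives a finer result.
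If the unit group of $K$ is infinite, then every homeomorphism $\Prim A_K\to \Prim A_L$ is given on the maximal primitive ideals
by a unique field isomorphism $K\to L$, followed by a translation and possibly the inversion (Theorem~\ref{rigid}).
Field isomorphisms have been constructed from other data by Bruce and Takeishi \cite{BT}, who start from $*$-isomorphisms of the algebras
$C_0(\mathbb{A}_{K,f})\rtimes K^*$, and by Smit \cite{Sm}, who starts from isomorphisms of character groups preserving $L$-series.
Finally, the flow separates the exceptional fields, so that the flow on $\Prim A_K$ is a complete invariant of $K$ in all cases (Theorem~\ref{flow}).

Our starting point is the description of $\Prim A_K$ in \cite{T1} by the duals of certain isotropy groups.
These groups are hard to compute, and we do not try to.
We count the connected components of the set of primitive ideals above a third maximal one.
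This number compares the reductions of the unit group of $K$ at two primes, and we recover $K$ from such comparisons
by Kummer theory and the Chebotarev density theorem.
This use of Kummer theory goes back to Schinzel \cite{Sch} and to the solution of the support problem by
Corrales-Rodrig\'a\~nez and Schoof \cite{CS}.
The proofs use neither $K$-theory nor the results of \cite{KT, CdSLMS, CLMS}.

\section{Preliminary}

We recall the description of the primitive ideal space and prove the arithmetic lemmas on which the rest of the paper is based.

\subsection{Definition of Bost-Connes systems}
Let $K$ be a number field. We write $\P_K$ for the set of finite primes, $I_K$ for the semigroup of nonzero integral ideals,
$J_K$ for the group of fractional ideals and $N(\cdot)$ for the ideal norm.
Let $K_+^*$ be the group of totally positive elements and let $P_K^1=\{(a) \mid a\in K_+^*\}$.
This is a subgroup of finite index in $J_K$, so it is free abelian of countably infinite rank.
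Let $U=U_K$ be the group of totally positive units. It is finite exactly when $K$ is $\Q$ or imaginary quadratic.
A prime $\p$ above $p$ is said to have \emph{degree one} if $K_{\p}=\Q_p$.

The semigroup $I_K$ acts on $Y_K=\hat{\O}_K\times_{\hat{\O}_K^*}G_K^{\mathrm{ab}}$ by
$(a)\cdot[\rho,\alpha]=[\rho a,[a]_K^{-1}\alpha]$, where $a$ is an integral finite id\`ele and $[\cdot]_K$ is the reciprocity map.
The \emph{Bost-Connes system} consists of the algebra $A_K=C(Y_K)\rtimes I_K$ and the flow $\sigma_{t,K}$
which fixes $C(Y_K)$ and multiplies the isometry attached to $\a\in I_K$ by $N(\a)^{it}$.
The algebra $A_K$ is separable, unital and nuclear.

\subsection{The primitive ideal space}
For $T\subset\P_K$, let $\Ub_T$ be the closure of $U$ in $\prod_{\p\in T}\O_{\p}^*$, and put
\begin{equation*}
R_T=\Bigl\{(a) \Bigm| a\in K_+^*, \text{ the image of } a \text{ in } \prod_{\p\in T}K_{\p}^* \text{ lies in } \Ub_T\Bigr\}.
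\end{equation*}
The condition does not depend on the totally positive generator $a$.
We have $R_{\emptyset}=P_K^1$, and $R_T\subset R_{T'}$ for $T'\subset T$.
We abbreviate $\Ub_{\{\p\}}$ and $R_{\{\p\}}$ to $\Ub_{\p}$ and $R_{\p}$.
Annihilators $R_T^{\perp}$ are taken in the Pontrjagin dual $\hat{P}_K^1$.

The isotropy groups in \cite{T1} are
\begin{equation*}
\Gamma_S=\{(x)\mid x\in\overline{K_+^*}\subset\mathbb{A}_{K,f}^*,\ x_{\p}=1\text{ for }\p\notin S\}.
\end{equation*}
Since $\hat{\O}_K^*$ is open and meets $K_+^*$ in $U$, we have $\overline{K_+^*}=K_+^*\Ub_{\P_K}$.
By compactness $\Ub_{\P_K}$ projects onto $\Ub_T$. Hence $R_T=\Gamma_{\P_K\setminus T}$.
We therefore pass to complements, and give $2^{\P_K}$ the topology with basic open sets $\{T\mid T\supset F\}$, where $F$ is finite.

\begin{thm}[{\cite[Theorem 3.15 and Propositions 2.4, 2.7, 3.17]{T1}}] \label{structure}
There is an identification
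\begin{equation*}
\Prim A_K=\{(T,\chi)\mid T\subset\P_K,\ \chi\in\hat{R}_T\}
\end{equation*}
under which the map $Q:2^{\P_K}\times\hat{P}_K^1\to\Prim A_K$, $Q(T,\gamma)=(T,\gamma|_{R_T})$, is an open continuous surjection.
The flow is given by $(T,\chi)\mapsto(T,N(\cdot)^{it}\chi)$.
\end{thm}

In \cite{T1} the map $Q$ is defined on $2^{\P_K}\times\hat{J}_K$. The two forms are equivalent because $\hat{J}_K\to\hat{P}_K^1$ is an open continuous surjection.
It follows from the theorem that each $\hat{R}_T\subset \Prim A_K$ carries its usual compact topology.

We write $x\le y$ for the inclusion of primitive ideals, which means $y\in\overline{\{x\}}$.
As $Q$ is open and continuous, $Q^{-1}(\overline{\{x\}})=\overline{Q^{-1}(x)}$. Therefore (cf.~\cite[Proposition 3.6]{T2})
\begin{equation} \label{incl}
(T,\chi)\le(T',\chi')\iff T'\subset T\ \text{ and }\ \chi'|_{R_T}=\chi .
\end{equation}
The \emph{depth} of $x\in\Prim A_K$ is the supremum of the lengths $d$ of chains $x=x_0<\dots<x_d$.
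Characters extend from subgroups, so \eqref{incl} shows that $(T,\chi)$ has depth $|T|$.
In particular, the maximal primitive ideals form the space $\hat{P}_K^1$.
Let $\Prim_{\le2}A_K$ be the ordered set of primitive ideals of depth at most $2$.

\begin{dfn}
A bijection $\varphi:\P_K\to\P_L$ and a group isomorphism $\psi:P_K^1\to P_L^1$ form a \emph{compatible pair} if
$\psi(R_T)=R_{\varphi(T)}$ for all $T\subset\P_K$.
\end{dfn}

By Theorem~\ref{structure}, a compatible pair and a character $\delta\in\hat{P}_L^1$ define a homeomorphism
\begin{equation} \label{standard}
\Prim A_K\to\Prim A_L,\quad (T,\chi)\mapsto\bigl(\varphi(T),\ \delta|_{R_{\varphi(T)}}\cdot(\chi\circ\psi^{-1})\bigr).
\end{equation}

\subsection{Units at two primes}
\begin{dfn}
Two distinct primes $\p,\q$ of $K$ are \emph{independent} if $R_{\p}R_{\q}=P_K^1$. We also put
\begin{equation*}
\nu(\p,\q)=[R_{\p}\cap R_{\q}:R_{\{\p,\q\}}]\in\{1,2,\dots,\infty\}.
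\end{equation*}
\end{dfn}

If $U$ is finite, then $R_T=1$ for all $T\ne\emptyset$, so no two primes are independent. The other case is quite different.

\begin{lem} \label{degone}
Suppose that $U$ is infinite and that $\p$ has degree one.
Then $\Ub_{\p}$ is open in $\O_{\p}^*$, and every element of $P_K^1$ prime to $\p$ has a positive power in $R_{\p}$.
Any two distinct primes of degree one are independent.
\end{lem}
\begin{proof}
An infinite closed subgroup of $\Z_p^*$ is open and of finite index. This gives the first two claims.
Let $\q\neq\p$ have degree one and let $a\in K_+^*$.
By weak approximation there is $b\in K_+^*$ with $b\in\Ub_{\p}$ in $K_{\p}$ and $b\in a\Ub_{\q}$ in $K_{\q}$.
Then $(a)=(b)(a/b)\in R_{\p}R_{\q}$.
\end{proof}

Let $X_{\p}\subset\Hom(U,\Q/\Z)$ be the group of characters of $U$ which extend continuously to $\Ub_{\p}$.
If $\ell$ is a rational prime not divisible by $\p$, then the $\ell$-primary part of $\O_{\p}^*$ is cyclic of order dividing $N(\p)-1$.
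In particular, $X_{\p}$ has at most one subgroup of order $\ell$.

For distinct primes $\p,\q$, consider the profinite group
\begin{equation*}
C(\p,\q)=(\Ub_{\p}\times\Ub_{\q})/\Ub_{\{\p,\q\}}.
\end{equation*}
Since $\Ub_{\{\p,\q\}}$ projects onto both factors, each factor surjects onto $C(\p,\q)$.
A character of $C(\p,\q)$ is a pair of characters of $\Ub_{\p}$ and $\Ub_{\q}$ whose sum vanishes on $U$.
So the dual of $C(\p,\q)$ is $X_{\p}\cap X_{\q}$.
By the definition of $R_T$, the map $(a)\mapsto(a,a)$ induces an injective homomorphism
\begin{equation} \label{embed}
(R_{\p}\cap R_{\q})/R_{\{\p,\q\}}\hookrightarrow C(\p,\q).
\end{equation}

\begin{lem} \label{upper}
Let $\p,\q$ be distinct primes of $K$ above the rational primes $p,q$.
\begin{enumerate}
\item If $\nu(\p,\q)$ is finite and divisible by $\ell^k$ for a prime $\ell\ne p$, then $\ell^k$ divides $N(\p)-1$.
\item If $p\ne q$, then $X_{\p}\cap X_{\q}$ is finite and $\nu(\p,\q)$ divides $|X_{\p}\cap X_{\q}|$.
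\item If $p\ne q$, both primes have degree one and $U$ is infinite, then $\nu(\p,\q)=|X_{\p}\cap X_{\q}|$.
\end{enumerate}
\end{lem}
\begin{proof}
Claim (1) follows from \eqref{embed}, because $C(\p,\q)$ is a quotient of $\Ub_{\p}$.
If $p\ne q$, then $C(\p,\q)$ has both an open pro-$p$ subgroup and an open pro-$q$ subgroup, so it is finite. This gives (2).
In (3), the group $\Ub_{\p}\times\Ub_{\q}$ is open in $K_{\p}^*\times K_{\q}^*$.
By weak approximation \eqref{embed} has dense image, so it is onto.
\end{proof}

\subsection{Primes with prescribed power residues}
The following lemma is a standard consequence of Kummer theory (cf.~\cite{Sch, CS}). We include a proof in the form we need.

\begin{lem} \label{kummer}
Let $E$ be a number field and let $B\subset E^*$ be a finitely generated subgroup. There is an integer $m\ge1$ with the following property.
For any $n\ge1$ and any homomorphism $\lambda:B\to\Z/n\Z$, there are infinitely many primes $\PP$ of $E$ of degree one
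such that $B\subset\O_{\PP}^*$ and, for some surjective homomorphism $\rho:(\O_E/\PP)^*\to\Z/n\Z$,
\begin{equation*}
\rho(b\bmod\PP)=m\lambda(b)\quad\text{for all }b\in B.
\end{equation*}
If $M/E$ is a cyclic extension, and $n$ is a prime which does not divide $[M:E]$ and is unramified in $M/\Q$,
then we may also require that $\PP$ be inert in $M$.
\end{lem}
\begin{proof}
Let $w$ be the number of roots of unity in $E$, and let $B'$ be the group of elements of $E^*$ having a positive power in $B$.
It is contained in a group of $S$-units, so $d=[B':B]$ is finite. Put $m=wd$.

Let $\zeta$ be a primitive $n$-th root of unity and let $\Delta=\Gal(E(\zeta)/E)$.
Suppose that $b\in B$ is an $n$-th power in $E(\zeta)$. Then its class in $E^*/E^{*n}$ lies in the subgroup $H^1(\Delta,\mu_n)$.
Each $g\in\Delta$ is central and acts on $\mu_n$ by an integer $c_g$, so $c_g-1$ annihilates this subgroup (Sah's lemma).
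So does $n$. The greatest common divisor of $n$ and all $c_g-1$ is $|\mu_n\cap E|$, which divides $w$.
Thus $b^w=x^n$ with $x\in B'$. Then $b^m=(x^d)^n$ with $x^d\in B$, and hence $m\lambda(b)=0$.

Put $E'=E(\zeta,B^{1/n})$, a Galois extension of $E$. By the previous paragraph and Kummer theory, there is $s\in\Gal(E'/E(\zeta))$ with
$s(b^{1/n})=\zeta^{m\lambda(b)}b^{1/n}$ for all $b\in B$.
By the Chebotarev density theorem, infinitely many primes $\PP$ of degree one lie below a prime $\mathfrak{Q}$ of $E'$ with Frobenius $s$.
Discard the finitely many $\PP$ which divide $n$ or at which $B$ does not consist of units, and let $p=N(\PP)$.
Then $p\equiv1\bmod n$ and $b^{(p-1)/n}\equiv\zeta^{m\lambda(b)}\bmod\mathfrak{Q}$.
Define $\rho$ by $x^{(p-1)/n}\equiv\zeta^{\rho(x)}\bmod\mathfrak{Q}$.

In the last situation, $[M(\zeta):M]=n-1$ because $n$ is unramified in $M$. So $[M(\zeta):E(\zeta)]=[M:E]$.
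This degree is prime to $[E':E(\zeta)]$, which is a power of $n$. Hence $M\cap E'=E$.
Extend $s$ to $ME'$ so that it restricts to a generator of $\Gal(M/E)$, and apply the density theorem to $ME'/E$.
\end{proof}

If $n$ is a power of a prime $\ell$, then an element $x\in(\O_E/\PP)^*$ is an $\ell$-th power if and only if $\ell$ divides $\rho(x)$.
By Hensel's lemma, the same criterion then applies to units of $E_{\PP}$.

\section{The order structure of primitive ideals}

The first main theorem is the following.

\begin{thm} \label{order}
For number fields $K$ and $L$, the following are equivalent.
\begin{enumerate}
\item Either $K\cong L$, or each of $K$ and $L$ is $\Q$ or imaginary quadratic.
\item $\Prim A_K$ and $\Prim A_L$ are homeomorphic.
\item The lattices of closed ideals of $A_K$ and $A_L$ are isomorphic.
\item $\Prim A_K$ and $\Prim A_L$ are isomorphic as ordered sets.
\item $\Prim_{\le2}A_K$ and $\Prim_{\le2}A_L$ are isomorphic as ordered sets.
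\end{enumerate}
\end{thm}

The main point is that (5) implies (1). We prove this in three steps.

\subsection{Extraction of the indices}
\begin{dfn}
A bijection $\varphi:\P_K\to\P_L$ is \emph{admissible} if, for all distinct $\p,\q\in\P_K$, we have
$\nu(\varphi(\p),\varphi(\q))=\nu(\p,\q)$, and $\varphi(\p),\varphi(\q)$ are independent exactly when $\p,\q$ are.
\end{dfn}

\begin{prop} \label{extract}
If $\Prim_{\le2}A_K$ and $\Prim_{\le2}A_L$ are order isomorphic, then there is an admissible bijection $\P_K\to\P_L$.
\end{prop}
\begin{proof}
An order isomorphism preserves depth. Fix a maximal element $\gamma\in\hat{P}_K^1$.
By \eqref{incl}, the elements of depth one below $\gamma$ are $x_{\p}=(\{\p\},\gamma|_{R_{\p}})$, one for each prime $\p$.
The same holds for the image of $\gamma$, so we obtain a bijection $\P_K\to\P_L$.
It remains to express independence and $\nu(\p,\q)$ in terms of $x_{\p}$, $x_{\q}$ and the order.

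The common upper bounds of $x_{\p}$ and $x_{\q}$ are the elements of $\gamma(R_{\p}R_{\q})^{\perp}$.
So $\p$ and $\q$ are independent if and only if there is just one common upper bound.

The only common lower bound of $x_{\p}$ and $x_{\q}$ in $\Prim_{\le2}A_K$ is $z=(\{\p,\q\},\gamma|_{R_{\{\p,\q\}}})$.
Consider the graph with vertex set $\{y\mid y>z\}$ in which comparable elements are joined by an edge.
The vertices of depth zero form the coset $\gamma R_{\{\p,\q\}}^{\perp}$, and every other vertex is adjacent to one of them.
Two vertices of depth zero have a common neighbour if and only if their quotient lies in $R_{\p}^{\perp}\cup R_{\q}^{\perp}$.
Hence the connected components correspond to the cosets of $R_{\p}^{\perp}R_{\q}^{\perp}$ in $R_{\{\p,\q\}}^{\perp}$.
The group $R_{\p}^{\perp}R_{\q}^{\perp}$ is compact, so it equals $(R_{\p}\cap R_{\q})^{\perp}$.
These cosets therefore form the dual of $(R_{\p}\cap R_{\q})/R_{\{\p,\q\}}$.
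Thus the number of components is $\nu(\p,\q)$, where all infinite cardinals are counted as $\infty$.
\end{proof}

\subsection{Extraction of the zeta function}
For a prime $\p$ of higher degree, the group $R_{\p}$ can be trivial (Example~\ref{inert}), and then $\nu(\p,\q)$ carries no information.
The next lemma shows that independence rules this out. It is the key step.

\begin{lem} \label{lower}
Suppose that $U_K$ is infinite, and let $M\supset K$ be a finite Galois extension of $\Q$.
Let $\p$ be a prime of $K$ which is independent of all but finitely many of the primes of $K$ above rational primes that split completely in $M$.
Let $\chi\in X_{\p}$ have prime power order $\ell^k$ and vanish on the torsion subgroup of $U_K$.
Then there is a prime $\q\ne\p$ such that $\nu(\p,\q)$ is finite and divisible by $\ell^k$.
\end{lem}
\begin{proof}
Since $U$ modulo torsion is free, there is $\lambda:U\to\Z$ with $\chi=\lambda/\ell^k\bmod\Z$.
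Let $m=\ell^jm'$, with $\ell\nmid m'$, be the integer of Lemma~\ref{kummer} for $E=M$ and $B=U$.
Apply that lemma to $n=\ell^{j+k+1}$ and the homomorphism $\ell\lambda \bmod n$, and intersect the resulting primes with $K$.
We obtain a prime $\q$ of degree one, independent of $\p$ and with a different residue characteristic,
and a surjection $\rho:(\O_K/\q)^*\to\Z/n\Z$ such that
\begin{equation*}
\rho(u\bmod\q)=\ell^{j+1}m'\lambda(u)\quad\text{for }u\in U.
\end{equation*}
This has two consequences. First, every element of $\Ub_{\q}$ is an $\ell$-th power in $\O_{\q}^*$.
Second, $m'\chi=\rho/n$ lies in $X_{\q}$, and so does $\chi$.
Thus $\ell^k$ divides the order of the finite group $C(\p,\q)$.
It now suffices to show that the image of \eqref{embed} contains the $\ell$-primary part of $C(\p,\q)$.

Take $b\in K_+^*$ which is a unit at $\q$ and is not an $\ell$-th power modulo $\q$.
By independence, $(b)\in(a)R_{\q}$ for some $a\in K_+^*$ lying in $\Ub_{\p}$.
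In $K_{\q}$ we have $a\in b\Ub_{\q}$, so $a$ is a unit and is not an $\ell$-th power there.
Choose $y\in\Ub_{\q}$ with $(a,y)\in\Ub_{\{\p,\q\}}$ and put $x=a/y\in\O_{\q}^*$.
Then $x$ is not an $\ell$-th power, so its $\ell$-primary component generates the $\ell$-primary part of $\O_{\q}^*$, which is cyclic.

Let $d=[\O_{\q}^*:\Ub_{\q}]$, which is finite by Lemma~\ref{degone}.
The $\ell$-primary component of $x^d$ generates the $\ell$-primary part of $\Ub_{\q}$.
The ideal $(a^d)$ lies in $R_{\p}\cap R_{\q}$, and its image in $C(\p,\q)$ is the class of $(a^d,a^d)=(a,y)^d(1,x^d)$, that is, the class of $(1,x^d)$.
Since $\Ub_{\q}$ surjects onto $C(\p,\q)$, the subgroup generated by this class contains the $\ell$-primary part of $C(\p,\q)$.
\end{proof}

\begin{prop} \label{zeta}
Suppose that $U_K$ is infinite and that $\varphi:\P_K\to\P_L$ is admissible. Then $U_L$ is infinite, and the following hold.
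\begin{enumerate}
\item If $\p$ has degree one and lies above $p$, then $\varphi(\p)$ lies above $p$.
\item For all but finitely many $\p$ of degree one, $\varphi(\p)$ has degree one.
\item $\zeta_K=\zeta_L$ and $[K:\Q]=[L:\Q]$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma~\ref{degone}, $K$ has a pair of independent primes. Hence so does $L$, and $U_L$ is infinite.
The situation is thus symmetric in $K$ and $L$. Fix a finite Galois extension $M$ of $\Q$ containing $K$ and $L$.

(1) By Lemma~\ref{degone}, $\p$ satisfies the hypothesis of Lemma~\ref{lower}, and $\Ub_{\p}$ modulo torsion is isomorphic to $\Z_p$.
So for every $k$ there is $\q$ such that $\nu(\p,\q)=\nu(\varphi(\p),\varphi(\q))$ is finite and divisible by $p^k$.
If $\varphi(\p)$ did not lie above $p$, Lemma~\ref{upper}(1) would give $p^k\mid N(\varphi(\p))-1$ for all $k$, which is absurd.

(2) Let $\p$ have degree one and lie above $p$, and put $\p'=\varphi(\p)$.
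Let $\q'\ne\p'$ be a prime of $L$ above a rational prime $q$ which splits completely in $M$.
By (1) applied to $\varphi^{-1}$, the prime $\varphi^{-1}(\q')$ lies above $q$. So it has degree one and is independent of $\p$.
Therefore $\q'$ is independent of $\p'$, and $\p'$ satisfies the hypothesis of Lemma~\ref{lower} in $L$.

Let $w$ be the number of roots of unity in $L$.
Let $\chi\in X_{\p'}$ be the reduction modulo $\p'$ followed by a faithful character of $(\O_L/\p')^*$.
Then $w\chi$ vanishes on torsion. Its order $e$ is prime to $p$, and is the order of the image of $U_L^w$ in $(\O_L/\p')^*$.
Apply Lemma~\ref{lower} to the primary components of $w\chi$.
Each prime power dividing $e$ then divides a finite number of the form $\nu(\p',\q')=\nu(\p,\varphi^{-1}(\q'))$.
By Lemma~\ref{upper}(1), we get $e\mid p-1$.
Hence the reduction modulo $\p'$ maps the ring $\Z[U_L^w]$ into $\F_p$.

This ring is an order of the field $L_0=\Q(U_L^w)$.
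Exclude the finitely many $p$ which divide its index in $\O_{L_0}$ or ramify in $L$. Then $\p'\cap L_0$ has degree one.
If $L_0=L$, we are done.

Suppose that $L_0\ne L$. The two fields have the same unit rank, hence the same number of infinite places.
So only one place of $L$ lies above each infinite place of $L_0$, which forces $[L:L_0]=2$. Let $c$ generate $\Gal(L/L_0)$.
If $\p'$ does not have degree one, it is inert over $L_0$.
Then $c$ extends continuously to $L_{\p'}$ and fixes $x^w$ for every $x\in\Ub_{\p'}$.
It follows that every ideal in $R_{\p'}$ is fixed by $c$.
Not every ideal in $P_L^1$ is fixed by $c$, as one sees from the powers of a prime that splits over $L_0$.
So no two such primes $\p'$ are independent.
But the images of distinct primes of degree one are independent. Hence there is at most one such $\p'$.

(3) By (1), (2) and symmetry, $K$ and $L$ have the same number of primes of degree one above almost every $p$.
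By the Chebotarev density theorem, the permutation characters of $\Gal(M/\Q)$ on $\Hom(K,M)$ and on $\Hom(L,M)$ coincide.
Their degrees are the degrees of the fields, and their Artin $L$-functions are $\zeta_K$ and $\zeta_L$.
\end{proof}

\subsection{Extraction of the field}
The zeta function does not determine a field in general.
To go further, we choose primes at which the units have a common reduction pattern, modelled on an infinite place.

\begin{prop} \label{field}
If $U_K$ is infinite and there is an admissible bijection $\varphi:\P_K\to\P_L$, then $K\cong L$.
\end{prop}
\begin{proof}
Number fields of degree at most $6$ with the same zeta function are isomorphic, by a theorem of Perlis \cite{P}.
In view of Proposition~\ref{zeta}(3), we may therefore assume that $L$ has at least three infinite places.

Let $M\subset\C$ be a finite Galois extension of $\Q$ containing $K$ and a copy of $L$.
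For an embedding $\iota:L\to M$, let $\bar{\iota}:L\to M$ be its complex conjugate.
We claim that there is a homomorphism $\lambda:\O_M^*\to\Z$ with the following properties:
\begin{itemize}
\item[(a)] $\lambda$ is nonzero on $U_K$;
\item[(b)] $\lambda\circ\iota$ and $\lambda\circ\iota'$ are linearly independent on $U_L$ whenever $\iota'\notin\{\iota,\bar{\iota}\}$.
\end{itemize}
By Dirichlet's unit theorem, the only linear relation among the logarithms of the infinite absolute values on the units of a field
is the product formula, which involves all infinite places.
Since $K$ has at least two such places and $L$ at least three, the real homomorphism $\log|\cdot|$ satisfies (a) and (b).
These are open conditions in the finite-dimensional space $\Hom(\O_M^*,\R)$.
We obtain $\lambda$ by taking a rational approximation and clearing denominators.

Put $H=\Gal(M/K)$, and for $g\in H$ let $E_g\supset K$ be the fixed field of $g$.
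Choose a prime $\ell$ so large that (a) and (b) remain true modulo $\ell$, that $\ell$ is unramified in $M$,
and that $\ell$ divides neither $[M:\Q]$ nor any of the integers $m_g$ given by Lemma~\ref{kummer} for $E=E_g$ and $B=\O_{E_g}^*$.
By (b), each $\lambda\circ\iota$ is nonzero modulo $\ell$ on $U_L$.

For each $g\in H$, Lemma~\ref{kummer} gives a prime $\PP_g$ of $E_g$ of degree one which is inert in $M$, and such that
the character $\lambda/\ell$ of $\O_{E_g}^*$ factors through the reduction modulo $\PP_g$.
Put $\p_g=\PP_g\cap K$, a prime of degree one.
We choose these primes so that their residue characteristics $p_g$ are distinct, different from $\ell$ and unramified in $M$,
and so that each $\varphi(\p_g)$ has degree one. This is possible by Proposition~\ref{zeta}(2).

The prime $\varphi(\p_g)$ lies above $p_g$ by Proposition~\ref{zeta}(1).
So it is the preimage of $\PP_g\O_M$ under some embedding $\iota_g:L\to M$.
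As it has degree one, $\iota_g(L)$ lies in the decomposition field of $\PP_g\O_M$ over $\Q$, which is $E_g$.
We conclude that $g$ fixes $\iota_g(L)$ pointwise, and that
\begin{equation*}
(\lambda/\ell)|_{U_K}\in X_{\p_g},\qquad(\lambda\circ\iota_g/\ell)|_{U_L}\in X_{\varphi(\p_g)}.
\end{equation*}
Both characters have order $\ell$.

Let $g\ne1$. The first character does not depend on $g$, so $\ell$ divides $|X_{\p_g}\cap X_{\p_1}|$.
By Lemma~\ref{upper}(3) and admissibility,
\begin{equation*}
|X_{\p_g}\cap X_{\p_1}|=\nu(\p_g,\p_1)=\nu(\varphi(\p_g),\varphi(\p_1))=|X_{\varphi(\p_g)}\cap X_{\varphi(\p_1)}|.
\end{equation*}
Each of $X_{\varphi(\p_g)}$ and $X_{\varphi(\p_1)}$ has only one subgroup of order $\ell$, so these two subgroups coincide.
Hence $\lambda\circ\iota_g$ and $\lambda\circ\iota_1$ are proportional modulo $\ell$ on $U_L$, and (b) gives $\iota_g\in\{\iota_1,\bar{\iota}_1\}$.

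We have shown that
\begin{equation*}
H\subset\Gal(M/\iota_1(L))\cup\Gal(M/\bar{\iota}_1(L)).
\end{equation*}
No group is the union of two proper subgroups, so $H$ lies in one of the two groups on the right.
Thus $L$ embeds into $K$. The degrees are equal by Proposition~\ref{zeta}(3), so $K\cong L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{order}]
If $U_K$ and $U_L$ are both finite, then $R_T=1$ for all nonempty $T$ in both fields.
Any bijection $\P_K\to\P_L$ and any isomorphism $P_K^1\to P_L^1$ then form a compatible pair, and \eqref{standard} is a homeomorphism.
So (1) implies (2).
Closed ideals correspond to open sets of the primitive ideal space, so (2) implies (3).
The primitive ideals of a separable $C^*$-algebra are the prime elements of its ideal lattice, so (3) implies (4).
Depth is defined by the order, so (4) implies (5).
Finally, assume (5), and suppose that one of the unit groups, say $U_K$, is infinite.
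Then $K\cong L$ by Propositions~\ref{extract} and~\ref{field}.
\end{proof}

\begin{cor} \label{O2}
Let $\O_2$ be the Cuntz algebra. Then $A_K\otimes\O_2\cong A_L\otimes\O_2$ if and only if
either $K\cong L$, or each of $K$ and $L$ is $\Q$ or imaginary quadratic.
\end{cor}
\begin{proof}
Since $\O_2$ is simple and nuclear, $\Prim(A_K\otimes\O_2)$ is homeomorphic to $\Prim A_K$.
By Kirchberg's theorem \cite{G}, two separable, unital, nuclear, $\O_2$-stable $C^*$-algebras are isomorphic
if and only if their primitive ideal spaces are homeomorphic. Now apply Theorem~\ref{order}.
\end{proof}

\section{Homeomorphisms of primitive ideal spaces}

The second main theorem attaches a definite field isomorphism to each homeomorphism.
For a field isomorphism $\tau$, we use the same letter for the induced maps on ideals.

\begin{thm} \label{rigid}
Suppose that $K$ is neither $\Q$ nor imaginary quadratic, and let $\Phi:\Prim A_K\to\Prim A_L$ be a homeomorphism.
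Then there is a unique triple consisting of a field isomorphism $\tau:K\to L$, a sign $\varepsilon\in\{\pm1\}$ and a character $\delta\in\hat{P}_L^1$ such that
\begin{equation*}
\Phi(\gamma)=\delta\cdot(\gamma\circ\tau^{-1})^{\varepsilon}\quad\text{for all }\gamma\in\hat{P}_K^1 .
\end{equation*}
Every triple occurs. On the whole space, $\Phi$ is given by \eqref{standard} with $\psi(\a)=\tau(\a)^{\varepsilon}$
and a bijection $\varphi$ which agrees with $\tau$ on all primes of degree one.
\end{thm}

We first pass from $\Phi$ to a compatible pair. This step works for all number fields.
The construction of $\varphi$ is taken from \cite{T2, KT}.

\begin{lem} \label{pair}
Let $\Phi:\Prim A_K\to\Prim A_L$ be a homeomorphism.
There are a compatible pair $(\varphi,\psi)$ with $\Phi(\hat{R}_T)=\hat{R}_{\varphi(T)}$ for all $T$,
and continuous functions $h_{\a}:\hat{P}_K^1\to\R$ with $h_{\a}(1)=0$, such that
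\begin{equation} \label{log}
\Phi(\gamma)(\psi(\a))=\Phi(1)(\psi(\a))\,\gamma(\a)\,e^{ih_{\a}(\gamma)}\quad\text{for all }\a\in P_K^1,\ \gamma\in\hat{P}_K^1.
\end{equation}
The map $\a\mapsto h_{\a}$ is additive. If $\a\in R_T$, then $h_{\a}$ is invariant under translation by $R_T^{\perp}$.
\end{lem}
\begin{proof}
The map $\Phi$ preserves the order, and hence the depth.
The points of depth one form the disjoint union of the sets $\hat{R}_{\p}$.
Each $\hat{R}_{\p}$ is connected, and it is relatively open because $\{(T,\chi)\mid\p\in T\}$ is open.
So $\Phi(\hat{R}_{\p})=\hat{R}_{\varphi(\p)}$ for a bijection $\varphi$.
By \eqref{incl}, $\p\in T$ holds if and only if $(T,\chi)$ lies below some point of $\hat{R}_{\p}$.
Hence $\Phi(\hat{R}_T)=\hat{R}_{\varphi(T)}$ for all $T$.
Again by \eqref{incl}, $\Phi$ intertwines the restriction maps $\hat{P}_K^1\to\hat{R}_T$ and $\hat{P}_L^1\to\hat{R}_{\varphi(T)}$.

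Let $R$ be a free abelian group. Every continuous map $\hat{R}\to\T$ has the form $\gamma\mapsto\gamma(r)e^{ih(\gamma)}$,
with a unique $r\in R$ and a continuous real function $h$ which is unique up to a constant in $2\pi\Z$.
This is well known for finite rank, and the general case follows by uniform approximation by functions of finitely many coordinates.
In other words, $R$ is the group of homotopy classes of maps $\hat{R}\to\T$.

Pulling back by $\Phi$ thus gives an isomorphism $P_L^1\to P_K^1$, whose inverse we call $\psi$.
Then \eqref{log} holds with unique functions $h_{\a}$ vanishing at $1$, and uniqueness gives additivity.
In the same way, $\Phi|_{\hat{R}_T}$ gives an isomorphism $R_{\varphi(T)}\to R_T$.
It is the restriction of $\psi^{-1}$, because $\Phi$ intertwines the restriction maps. So the pair is compatible.
For $\a\in R_T$, formula \eqref{log} can be obtained on $\hat{R}_T$ and pulled back to $\hat{P}_K^1$.
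By uniqueness, $h_{\a}$ factors through $\hat{R}_T$.
\end{proof}

\begin{prop} \label{compatible}
Suppose that $U_K$ is infinite, and let $(\varphi,\psi)$ be a compatible pair.
Then there are a unique field isomorphism $\tau:K\to L$ and a unique sign $\varepsilon$ such that $\psi(\a)=\tau(\a)^{\varepsilon}$ for all $\a\in P_K^1$.
Moreover, $\varphi(\p)=\tau(\p)$ for every $\p$ of degree one.
\end{prop}
\begin{proof}
The bijection $\varphi$ is clearly admissible, so Proposition~\ref{zeta} applies.
Let $M$ be a finite Galois extension of $\Q$ containing $K$ and $L$.
We regard $V=P_K^1\otimes\Q=J_K\otimes\Q$ as a subspace of $W=J_M\otimes\Q$.
Each embedding $\iota:L\to M$ gives an injective linear map $\Psi_{\iota}=\iota\circ\psi:V\to W$.

We claim that for each $x\in V$ there is $\iota$ with $\Psi_{\iota}(x)\in\Q x$.
We may assume that $x=(a)$ and $\psi(x)=(b)$ with $a\in K_+^*$ and $b\in L_+^*$.
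If the claim fails, there is a homomorphism $\lambda:J_M\to\Z$ which vanishes on $(a)$ and on none of the finitely many ideals $(\iota(b))$.
Let $B\subset M^*$ be generated by $\O_M^*$, $a$ and all $\iota(b)$.
Apply Lemma~\ref{kummer} to $y\mapsto\lambda((y))$, with $n=\ell$ a prime dividing neither $m$ nor any $\lambda((\iota(b)))$.
We get a prime $\PP$ of $M$ of degree one such that $a$ and all elements of $\O_M^*$ are $\ell$-th powers in $M_{\PP}$, while no $\iota(b)$ is.

Put $\p=\PP\cap K$. By Proposition~\ref{zeta}(1), we have $\varphi(\p)=\iota^{-1}(\PP)$ for some $\iota$.
Since $a$ is an $\ell$-th power in $K_{\p}=M_{\PP}$ and $\Ub_{\p}$ is open, weak approximation gives $a_1\in K_+^*$ with $a/a_1^{\ell}\in\Ub_{\p}$.
So $(a)\in R_{\p}\cdot(P_K^1)^{\ell}$. Applying $\psi$, we get $(b)\in R_{\varphi(\p)}\cdot(P_L^1)^{\ell}$,
and hence $b\in\Ub_{\varphi(\p)}\cdot(L_{\varphi(\p)}^*)^{\ell}$.
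But $\iota$ maps $\Ub_{\varphi(\p)}$ into the $\ell$-th powers of $M_{\PP}$.
Thus $\iota(b)$ is an $\ell$-th power in $M_{\PP}$, a contradiction. This proves the claim.

Next, a single $\iota$ works for all $x$.
Otherwise each of the quadratic maps $x\mapsto x\wedge\Psi_{\iota}(x)$ is nonzero on one common finite-dimensional subspace of $V$.
Finitely many nonzero polynomial maps on a $\Q$-vector space are simultaneously nonzero at some point, which contradicts the claim.
For this $\iota$, every vector is an eigenvector, so $\Psi_{\iota}$ is the multiplication by a constant $\varepsilon\in\Q^*$.
In particular, $J_K\otimes\Q=J_{\iota(L)}\otimes\Q$ in $W$.

For a subfield $E\subset M$, the pointwise stabilizer of $J_E\otimes\Q$ in $\Gal(M/\Q)$ is $\Gal(M/E)$.
Indeed, if $\PP$ has degree one, then $\Gal(M/\Q)$ permutes its conjugates freely, and $(\PP\cap E)\O_M$ is the product of its conjugates under $\Gal(M/E)$.
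Hence $\iota(L)=K$. Put $\tau=\iota^{-1}$.
Then $\psi=\varepsilon\tau$ on $V$, and both $\psi$ and $\tau$ map $P_K^1$ onto the free abelian group $P_L^1$. So $\varepsilon=\pm1$.
The sign is determined by $N\circ\psi=N^{\varepsilon}$.
The isomorphism $\tau$ is then unique, since by the stabilizer statement only the identity automorphism of $K$ fixes $P_K^1$ pointwise.

Finally, let $\p$ have degree one. We have $R_{\varphi(\p)}=\psi(R_{\p})=R_{\tau(\p)}$.
If $\varphi(\p)\ne\tau(\p)$, then some positive power of $\varphi(\p)$ lies in $R_{\tau(\p)}$ by Lemma~\ref{degone}.
This is impossible, since all elements of $R_{\varphi(\p)}$ are prime to $\varphi(\p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
Take $(\varphi,\psi)$ and $h_{\a}$ as in Lemma~\ref{pair}. We show that $h_{\a}=0$ for every $\a\in P_K^1$.
Let $\Sigma$ be the set of primes of degree one at which $\a$ has valuation zero.
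For $\p\in\Sigma$, some power $\a^d$ with $d\ge 1$ lies in $R_{\p}$. So $h_{\a}=d^{-1}h_{\a^d}$ is invariant under $R_{\p}^{\perp}$.

We have $\bigcap_{\p\in\Sigma}R_{\p}=1$.
Indeed, let $b\in K_+^*$ have nonzero valuation $v(b)$ at some finite prime.
Apply Lemma~\ref{kummer} to the group generated by $U$ and $b$, the homomorphism $v$, and a prime $n=\ell$ not dividing $mv(b)$.
Then, for infinitely many $\p$ of degree one, $U$ consists of $\ell$-th powers modulo $\p$ while $b$ is not one. For these primes, $(b)\notin R_{\p}$.

It follows that the groups $R_{\p}^{\perp}$, $\p\in\Sigma$, generate a dense subgroup of $\hat{P}_K^1$.
Hence $h_{\a}$ is constant, so it is zero.
Now \eqref{log} says that $\Phi(\gamma)=\delta\cdot(\gamma\circ\psi^{-1})$ with $\delta=\Phi(1)$.
Since $\Phi$ intertwines the restriction maps, it is given by \eqref{standard}.
Proposition~\ref{compatible} gives $\tau$ and $\varepsilon$, and the statement about $\varphi$.
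The restriction of $\Phi$ to $\hat{P}_K^1$ determines $\delta$ and $\psi$, so the triple is unique.
Conversely, for any $\tau$ and $\varepsilon$, the maps $\p\mapsto\tau(\p)$ and $\a\mapsto\tau(\a)^{\varepsilon}$ form a compatible pair.
So every triple occurs.
\end{proof}

By uniqueness, the assignment $\Phi\mapsto\tau$ respects composition.
In particular, for fields with infinitely many units, every isomorphism or Morita equivalence between $A_K$ and $A_L$ induces a canonical isomorphism $K\to L$.
The next example shows that $\varphi$ need not agree with $\tau$ on all primes.

\begin{exm} \label{inert}
Let $K$ be generated by a root of $x^4+x+1$. It is totally imaginary, its unit rank is $1$, and its Galois closure has Galois group $S_4$.
So there are infinitely many inert primes $\p=(p)$. We claim that $R_{\p}=1$ for each of them.

Let $(a)\in R_{\p}$. After replacing $a$ by a power, we have $a=u^z$ in $K_{\p}$, where $z\in\Z_p$ and $u\equiv1\bmod p^2$ is a unit of infinite order.
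The extension $K_{\p}/\Q_p$ is cyclic of degree $4$. Its automorphisms $s_1,\dots,s_4$ restrict to the four embeddings of $K$, and $s_j(a)=s_j(u)^z$.
The $\Q[S_4]$-module generated by the conjugates of $u$ is a nonzero quotient of the irreducible module $\Q^4/\Q(1,1,1,1)$.
Hence the $p$-adic logarithms $y_j=\log_ps_j(u)$, $j=1,2,3$, are linearly independent over $\Q$.

The $p$-adic six exponentials theorem \cite{Se} says the following.
If $x_1,x_2$ and $y_1,y_2,y_3$ are two $\Q$-linearly independent families in $\C_p$ such that all $\exp_p(x_iy_j)$ converge, then one of these six numbers is transcendental.
Taking $x_1=1$ and $x_2=z$, we see that $z\in\Q$. So $a$ is a unit, which proves the claim.

Thus $R_T=1$ whenever $T$ contains an inert prime.
Every permutation of the inert primes therefore forms a compatible pair with the identity of $P_K^1$.
It defines a homeomorphism of $\Prim A_K$ which fixes all maximal primitive ideals.
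\end{exm}

\begin{rmk}
The proof of Theorem~\ref{rigid} uses the topology in an essential way.
For a mere order isomorphism, Theorem~\ref{order} gives the existence of a field isomorphism, and we do not know whether there is always a canonical one.
\end{rmk}

\section{The Dynamics of the primitive ideal space}

We finish by taking the flow into account, which removes the exceptions in Theorem~\ref{order}.
For imaginary quadratic fields, the argument below is essentially the one in \cite[Proposition 3.18 and Section 4]{T1}.

\begin{thm} \label{flow}
Two number fields $K$ and $L$ are isomorphic if and only if there is an $\R$-equivariant homeomorphism $\Phi:\Prim A_K\to\Prim A_L$.
If $U_K$ is infinite, then a homeomorphism is $\R$-equivariant if and only if its sign in Theorem~\ref{rigid} is $\varepsilon=1$.
\end{thm}
\begin{proof}
Let $\Phi$ be $\R$-equivariant and take $\psi$ as in Lemma~\ref{pair}. Putting $\gamma=N(\cdot)^{it}$ in \eqref{log}, we get
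\begin{equation*}
N(\psi(\a))^{it}=N(\a)^{it}\exp\bigl(ih_{\a}(N(\cdot)^{it})\bigr)\quad\text{for all }t\in\R.
\end{equation*}
By continuity, $t\log(N(\psi(\a))/N(\a))=h_{\a}(N(\cdot)^{it})$.
The right hand side is bounded, so $\psi$ preserves the norm.

If $U_K$ is infinite, then Theorem~\ref{rigid} gives $K\cong L$, and $\varepsilon=1$ because the norm is preserved.
Conversely, \eqref{standard} is $\R$-equivariant whenever $\psi$ preserves the norm, and this holds if $\psi$ is induced by a field isomorphism.

It remains to treat an $\R$-equivariant $\Phi$ when $U_K$ is finite. By Theorem~\ref{order}, each of $K$ and $L$ is then $\Q$ or imaginary quadratic.
We have $N(P_K^1)=N(P_L^1)$.
By weak approximation, the $p$-adic valuation maps $N(P_K^1)$ onto $2\Z$ if $K$ is quadratic and $p$ is inert in $K$, and onto $\Z$ otherwise.
A quadratic field has inert primes and is determined by them. Hence $K\cong L$.
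\end{proof}

In particular, for fields with infinitely many units, an equivariant homeomorphism gives a norm preserving isomorphism $P_K^1\to P_L^1$,
as in \cite[Theorem 4.1]{T1}, which is induced by a unique isomorphism of fields.

\end{document}
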